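# A short proof of the Donkin–Geranios theorem on the first cohomology of Specht modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donkin and Geranios determined $\operatorname{Ext}^1_{GL_N}(S^dV,\nabla(\lambda))$ for every partition $\lambda$ and every prime $p$. For odd $p$ this gives $H^1(\Sigma_d,\operatorname{Sp}(\lambda))$. We give a short proof of the full result. A recursion removes the last base $p$ digit from every part of $\lambda$. When the recursion stops, a few commutation relations leave six families of partitions, and for each family we write down a cocycle.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $p>0$. Let $\lambda$ be a partition of $d$ with exactly $n$ parts. Let $N\ge n$, let $V=K^N$, and let $B^-\subset GL_N(K)$ be the lower triangular subgroup. Write $K_\lambda$ for the one-dimensional module of weight $\lambda$, and put
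$$h(\lambda)=\dim\operatorname{Ext}^1_{B^-}(S^dV,K_\lambda).$$

### Notation and statement

Congruences are modulo $p$. The base $p$ digits of an integer $a\ge0$ are $a_0,a_1,\dots$, and $\nu$ is the $p$-adic valuation. Write
$$a\succ b\quad\text{if}\quad b<p^{\nu(a+1)},\quad\text{that is, if } a_k=p-1\text{ whenever }p^k\le b.$$
This implies $a\ge b$. A sequence $\mu$ of non-negative integers is *James* if $\mu_1\succ\mu_2\succ\cdots$. Put $\nu_i=\nu(\lambda_i+1)$ and $l_i=\lfloor\log_p\lambda_i\rfloor$, with $l_{n+1}=-1$.

Call $\lambda$ *reduced* if $\lambda_i\not\equiv-1$ for some $i<n$. A reduced partition is not James. Let $\bar\lambda$ have parts $\lfloor\lambda_i/p\rfloor$, with zeros discarded. If $\lambda$ is not reduced, then $\lambda_i\succ\lambda_{i+1}$ if and only if $\bar\lambda_i\succ\bar\lambda_{i+1}$.

Hence, if $\lambda$ is not James, iterating $\lambda\mapsto\bar\lambda$ leads to a first reduced partition $\lambda^*$. Explicitly, $\lambda^*_i=\lfloor\lambda_i/p^\kappa\rfloor$, where $\kappa=\min\{\nu_i:\lambda_i\not\succ\lambda_{i+1}\}$.

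**Theorem.**

**(a)** *If $\lambda$ is James, then*
$$h(\lambda)=\#\{l_2,\dots,l_n\}-\#\{s:\ 3\le s\le n,\ \ l_{s-1}>l_s>l_{s+1},\ \ \lambda_{s-1}+1=p^{\nu_{s-2}}\},$$
*where the first term counts distinct values.*

**(b)** *If $\lambda$ is not James, then $h(\lambda)=1$ if $\lambda^*$ belongs to one of the following families, and $h(\lambda)=0$ otherwise. Here $\pi$ is a possibly empty sequence of parts, and $q$ is a power of $p$.*

| Family | $\lambda^*$ | Restriction | Sequence required to be James |
|---|---|---|---|
| F1 | $(\pi,a,b,\rho)$ | $\rho$ a non-empty sequence | $(\pi,a+1,b-1,\rho)$ |
| F2 | $(\pi,b,q)$ | $q>1$ | $(\pi,b+q)$ |
| F3 | $(\pi,a,b,q)$ | $q\ge1$ | $(\pi,a+q,b+q)$ |
| F4 | $(\pi,a,b,q)$ | $q>1$, $q$ divides $b$ | $(\pi,a+1,b+q)$ |
| F5 | $(\pi,a,q,q)$ | $q>1$ | $(\pi,a+q+1,2q)$ |
| F6 | $(\pi,a,b,1,1)$ | $p$ odd | $(\pi,a+1,b+1,1)$ |

**(c)** *We have $\dim H^1(\Sigma_d,\operatorname{Sp}(\lambda))\ge h(\lambda)$, with equality if $p$ is odd.*

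This is the main theorem of Donkin and Geranios [DG, Theorems 12.29–12.31, Corollary 7.13, Proposition 0.2]. Section 7 translates between their formulation and ours.

### Previous results

James computed $H^0(\Sigma_d,\operatorname{Sp}(\lambda))$ [J, 24.4]. The comparison of symmetric group cohomology with that of $GL_N$ goes back to Kleshchev and Nakano [KN]. The two-part case follows from Erdmann's work on $SL_2$ [E]; see Hemmer [H]. Weber [W] proved vanishing for partitions with two distant non-James pairs of rows.

To my knowledge, the only complete proof of the theorem is the 84-page paper [DG]. It presents the hyperalgebra of the unipotent group and proves a version of Verma's conjecture, in order to describe extensions by linear equations. It solves these equations for two rows and then for three rows, and extends the solutions to $n$ rows case by case. Jolliffe [Jo] later gave a combinatorial treatment, for odd $p$, of the two-part case and of the upper bounds. He does not construct the extensions for general partitions.

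### What is new

The proof has three new ingredients.

1. A recursion $h(\lambda)=h(\bar\lambda)+\varepsilon$ for non-reduced $\lambda$, with an explicit $\varepsilon\in\{0,1\}$. It proves (a) and reduces (b) to reduced partitions (§3).
2. An argument in three cases that treats reduced partitions of all lengths at once (§4).
3. Explicit group cocycles for the six families (§5).

Because of the third, operator relations are needed only as necessary conditions. We use no presentation of the hyperalgebra, no form of Verma's conjecture, and no preliminary classification for two or three rows.

From [DG] we keep three ideas: working with the Borel subgroup, recording an extension by the action of divided powers, and dividing a coboundary by a power of $p$. Andersen's argument recorded in [H] is related to the last of these. Our recursion is an elementary form of inflation–restriction for the first Frobenius kernel, a tool applied to this problem in [H]. No result of these papers is assumed. Parts (a) and (b) are proved from scratch, and part (c) uses textbook facts stated in §6.

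## 2. Cocycles

Let $T$ be the diagonal torus and $U$ the upper unitriangular group. For $r<s$ let $U_{rs}=\{u_{rs}(t)=1+te_{rs}\}$ be the root subgroup with root $\alpha_{rs}=\epsilon_r-\epsilon_s$. On a rational $TU$-module, write $u_{rs}(t)=\sum_m t^mE_{rs}^{(m)}$, and put $E_{rs}=E_{rs}^{(1)}$. The operator $E_{rs}^{(m)}$ adds $m\alpha_{rs}$ to weights.

Matrix multiplication gives the following standard rules.

* $E_{rs}^{(i)}E_{rs}^{(j)}=\binom{i+j}{i}E_{rs}^{(i+j)}$. So $E_{rs}^p=0$, and $E_{rs}^{(m)}$ is a non-zero multiple of $\prod_k(E_{rs}^{(p^k)})^{m_k}$. In particular, a vector killed by $E_{rs}$ is killed by every $E_{rs}^{(m)}$ with $p\nmid m$.
* $E_{rs}^{(i)}$ and $E_{r's'}^{(j)}$ commute unless $s=r'$ or $s'=r$.
* For $r<s<t$,
$$E_{rs}^{(m)}E_{st}^{(m')}=\sum_{j=0}^{\min(m,m')}E_{st}^{(m'-j)}E_{rt}^{(j)}E_{rs}^{(m-j)}.\tag{1}$$

The groups $U_{r,r+1}$ generate $U$. Hence a vector is fixed by $U$ if and only if it is killed by all the *generators* $E_{r,r+1}^{(p^k)}$, $k\ge0$.

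Let $D$ be the dual space of $S^dV$, with matrices acting through their transposes. Dualising extensions gives $h(\lambda)=\dim\operatorname{Ext}^1_{TU}(K_\lambda,D)$. The basis of $D$ dual to the monomials consists of weight vectors $[\mu]$, one for each composition $\mu$ of $d$. Put $[\mu]=0$ if $\mu$ has a negative entry. The binomial theorem gives
$$E_{rs}^{(m)}[\mu]=\binom{\mu_r+m}{m}[\mu+m\alpha_{rs}].\tag{2}$$

By Lucas's theorem, $\binom{a+m}{m}\equiv\prod_k\binom{a_k+m_k}{m_k}$, and this vanishes exactly when some $a_k+m_k\ge p$. In particular $\binom{a+p^k}{p^k}\equiv a_k+1$. So $[\mu]$ is fixed by $U_{rs}$ if and only if $\mu_r\succ\mu_s$. **It is fixed by $U$ if and only if $\mu$ is James.**

A *cocycle for $\lambda$* is a map $f:U\to D$ such that

* $f(uu')=f(u)+uf(u')$ for all $u,u'\in U$;
* each $f(u_{rs}(t))$ has the form $\sum_{m\ge1}t^mw_m$, with $w_m$ a multiple of $[\lambda+m\alpha_{rs}]$.

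Let $\mathcal C(\lambda)$ be the space of cocycles. In an extension $0\to D\to M\to K_\lambda\to0$, lift $1$ to a vector $v$ of weight $\lambda$. Then $f(u)=uv-v$ is a cocycle. Conversely, given $f$, this formula defines an action of $U$ on $D\oplus Kv$. The action is rational and compatible with $T$, because $U$ is, as a variety, the product of its root subgroups. Whenever a cocycle is given, $v$ denotes this vector.

The lift $v$ is unique up to a multiple of $[\lambda]$. So $\operatorname{Ext}^1$ is the quotient of $\mathcal C(\lambda)$ by the span of the *standard cocycle* $u\mapsto u[\lambda]-[\lambda]$. Thus
$$h(\lambda)=\begin{cases}\dim\mathcal C(\lambda)&\text{if }\lambda\text{ is James},\\ \dim\mathcal C(\lambda)-1&\text{otherwise.}\end{cases}\tag{3}$$

We use two operations on cocycles.

*Restriction.* Restricting $f$ to the upper left $k\times k$ block gives a cocycle for $(\lambda_1,\dots,\lambda_k)$, since the other coordinates do not move. For $k=n$ this is a bijection. Indeed, for $s>n$, every cocycle vanishes on $U_{rs}$, and $U_{rs}$ fixes every $[\mu]$ supported on the first $n$ coordinates. So $h(\lambda)$ does not depend on $N$, and we take $N=n$ until §6.

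*Inflation.* Write $U=R_k\rtimes L_k$, where $R_k$ is generated by the $U_{rs}$ with $r<k$, and $L_k$ by those with $r\ge k$. Suppose $f:L_k\to D$ satisfies the cocycle conditions, and its values on root subgroups are fixed by $R_k$. The $R_k$-fixed vectors form a submodule, so all values of $f$ are fixed by $R_k$. Composing $f$ with $U\to L_k$ therefore gives a cocycle on $U$.

Finally, put $\sigma_r=\lambda_r+1\in K$, and define scalars $f_{rs}$ by
$$E_{rs}v=f_{rs}[\lambda+\alpha_{rs}].$$
The standard cocycle has $f_{rs}=\sigma_r$. Applying the commutation rules for the $E_{rs}$ to $v$, and using (2), gives
$$(\sigma_r+1)(f_{rs}-f_{rt})=0\qquad(r<s<t),\tag{L1}$$
$$f_{rt}=\sigma_rf_{st}-\lambda_sf_{rs}\qquad(r<s<t),\tag{L2}$$
$$\sigma_rf_{r's'}=\sigma_{r'}f_{rs}\qquad(r,s,r',s'\text{ distinct, or }s=s'\text{ and }\lambda_s\ge2).\tag{L3}$$

## 3. Removing a digit

**Proposition 1.** *Suppose that $n\ge2$ and $\lambda$ is not reduced. Then $h(\lambda)=h(\bar\lambda)+\varepsilon$, where $\varepsilon=1$ if the following condition holds and $\varepsilon=0$ otherwise:*

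$(*)$ *$\lambda$ is James; $\lambda_n<p$; and if $n\ge3$ and $\lambda_{n-1}\ge p$, then $\lambda_{n-2}\succ\lambda_{n-1}+1$.*

*Proof.* We have $\sigma_r=0$ for all $r<n$. By (L1), $f_{rs}$ does not depend on $s$; call it $f_r$.

**Step 1. The cocycles with all $f_r=0$ form a space isomorphic to $\mathcal C(\bar\lambda)$.**

Let $F:U\to U$ be the group automorphism that raises matrix entries to the $p$th power. For compositions $\mu$ of $|\bar\lambda|$, define an injective linear map by $\iota[\mu]=[\lambda-p\bar\lambda+p\mu]$. By (2) and Lucas's theorem, $u\,\iota(w)=\iota(F(u)w)$. So $\bar f\mapsto\iota\bar fF$ embeds $\mathcal C(\bar\lambda)$ in the stated space.

Conversely, suppose all $f_r=0$. Then $f(u_{rs}(t))$ is a linear combination of the terms $t^{pm}\iota[\bar\lambda+m\alpha_{rs}]$. The image of $\iota$ is a submodule, so it contains all values of $f$. Hence $\iota^{-1}fF^{-1}$ is a cocycle for $\bar\lambda$.

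By (3), it remains to prove that $f_{n-1}$ determines all the $f_r$, and that it can be non-zero exactly when $(*)$ holds.

**Step 2. The scalar $f_{n-1}$ determines the others, and $f_{n-1}\ne0$ implies $(*)$.**

We have $0=E_{r,r+1}^pv=(p-1)!\,f_r[\lambda+p\alpha_{r,r+1}]$. Thus
$$f_r=0\quad\text{if }\lambda_{r+1}\ge p.\tag{4}$$
Let $r\le n-2$, and let $q>1$ be a power of $p$. By (2) we have $E_{r+1,n}E_{r,r+1}^{(q)}v=0$, because $\lambda_{r+1}-q\equiv-1$. So (1) gives
$$E_{r,r+1}^{(q)}E_{r+1,n}v=E_{r,r+1}^{(q-1)}E_{rn}v.\tag{5}$$
If $\lambda_{r+1}<p$, then $\lambda_{r+1}=p-1$, and (5) with $q=p$ reads $\binom{\lambda_r+p}{p}f_{r+1}=f_r$. Together with (4), this proves the first assertion.

Suppose $f_{n-1}\neq0$, so that $w=E_{n-1,n}v\ne0$. By (4), $\lambda_n<p$. If $\lambda_{r+1}<p$, then $\lambda_r\succ\lambda_{r+1}$ holds automatically.

If $\lambda_{r+1}\ge p$, we claim that $U_{r,r+1}$ fixes $w$. First, $E_{r,r+1}w=0$ since $\sigma_r=0$. Now let $q>1$ be a power of $p$. For $r=n-2$, equations (4) and (5) give $E_{r,r+1}^{(q)}w=0$. For $r<n-2$, we have $E_{r,r+1}^{(q)}w=E_{n-1,n}E_{r,r+1}^{(q)}v=0$, since $\sigma_{n-1}=0$. This proves the claim. As $w$ has weight $\lambda+\alpha_{n-1,n}$, condition $(*)$ follows.

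**Step 3. If $(*)$ holds, some cocycle has $f_{n-1}=1$.**

Let $k\ge1$ be least with $\lambda_{k+1}<p$, and put $P=\lambda_{n-1}+1$. Either $k=n-1$ or $P=p$. For $k\le r<n$ and $1\le m<p$, the number $\binom{\lambda_r+m}{m}$ is $\lambda_r+1$ times a unit of $\mathbb Z_{(p)}$. It is therefore divisible by $P$ in $\mathbb Z_{(p)}$.

The module $D$ and formula (2) are defined over $\mathbb Z_{(p)}$. We have just shown that the root subgroups of $L_k$ fix $[\lambda]$ modulo $P$. So
$$u\longmapsto(u[\lambda]-[\lambda])/P\qquad(u\in L_k)$$
is a polynomial map with $p$-integral coefficients. Its reduction modulo $p$ is a cocycle on $L_k$ with $f_{n-1}=1$.

If $k>1$, we inflate it. Its values on root subgroups involve only vectors $[\lambda+m\alpha_{rs}]$ with $r\ge k$, $1\le m<p$ and $\nu_r=\nu(P)$. Since $\lambda$ is James, $R_k$ fixes such a vector provided that $\lambda_{k-1}\succ\lambda_r+m$. This is equivalent to $\lambda_{k-1}\succ\lambda_r+1$.

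If $k=n-1$, this is part of $(*)$. Otherwise $P=p$, so $\nu_r=1$. From $p\le\lambda_k<p^{\nu_{k-1}}$ we get $\nu_{k-1}\ge2$ and $\lambda_r+1\le p^{\nu_{k-1}}$. Equality is impossible because $\nu_r=1$. Hence $\lambda_{k-1}\succ\lambda_r+1$. ∎

**Proof of Theorem (a).** Partitions with at most one part have $h=0$. Apply Proposition 1 successively to the James partitions $\lfloor\lambda/p^j\rfloor$, for $j=0,1,\dots$.

Suppose the $j$th one has $s\ge2$ parts. Its last part is less than $p$ exactly when $l_s=j$. This happens once for each distinct value among $l_2,\dots,l_n$, and then $l_s>l_{s+1}$. For $i<s$ we have $\lfloor\lambda_i/p^j\rfloor+1=(\lambda_i+1)/p^j$. So the last clause of $(*)$ fails exactly when $s\ge3$, $l_{s-1}>l_s$ and $\lambda_{s-1}+1=p^{\nu_{s-2}}$. Summing over $j$ gives the formula. ∎

If $\lambda$ is not James, Proposition 1 gives $h(\lambda)=h(\lambda^*)$. So it suffices to prove (b) for reduced partitions.

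## 4. Reduced partitions: necessity

We will use the following observation. It holds because $a$ and $a+p^k$ have the same number of digits.

**(D)** *If $(\pi,a)$ is James, $p^k\le a$ and $a_k=p-2$, then $(\pi,a+p^k)$ is James.*

In the next three statements, $f$ is a cocycle for $\lambda$.

**Lemma 2.** *Let $i<t\le n$ and $\sigma_i\ne0$. Suppose $f_{i't'}=0$ for all $i'\le i$ and $t'\ge t$. If $E_{js}^{(m)}v\ne0$ for a positive multiple $m$ of $p$, then $s=t=n$ and $m=\lambda_n$.*

*Proof.* The span of the matrices $e_{i't'}$ with $i'\le i$ and $t'\ge t$ is stable under conjugation by $U$. So the common kernel of the corresponding operators $E_{i't'}$ is a submodule. It contains $v$, and hence $[\mu]$, where $\mu=\lambda+m\alpha_{js}$.

Since $\mu_i\equiv\lambda_i\not\equiv-1$, formula (2) forces $\mu_{t'}=0$ for all $t'\ge t$. But $\mu_s$ is the only entry of $\mu$ that can vanish. ∎

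**Lemma 3.** *Let $\lambda=(\pi,a,b,q)$ with $q=p^k$. Write $X=E_{n-2,n-1}$, $Y=E_{n-1,n}$ and $Z=E_{n-2,n}$. Let $\delta\in\{1,p\}$ with $\delta\le q$. Suppose that*

* *$Y^{(q)}v\ne0$, and $U_{i,i+1}$ fixes $v$ for all $i\le n-3$;*
* *$Z^{(j)}v=0$ for $0<j<q$;*
* *$X^{(j)}v=0$ for all positive multiples $j$ of $\delta$.*

*Then $(\pi,a)$ is James, $a_k\in\{p-1,p-2\}$, and $a_i=p-1$ for every $i\ne k$ with $\delta\le p^i\le b+q$.*

*Proof.* The vector $w=Y^{(q)}v$ is a non-zero multiple of $[\pi,a,b+q,0]$. The groups $U_{i,i+1}$ with $i\le n-3$ commute with $Y^{(q)}$, so they fix $w$. Thus $(\pi,a)$ is James.

For $m=p^i\ge\delta$, formula (1) gives
$$X^{(m)}w=\sum_jY^{(q-j)}Z^{(j)}X^{(m-j)}v.$$
The divided powers of $X$ and $Z$ commute, so the terms with $0<j<q$ vanish. For $j\in\{0,q\}$, the number $m-j$ is a multiple of $\delta$, so the term vanishes unless $j=m=q$. Hence $X^{(m)}w=0$ for $m\ne q$. By (2), this gives the assertion about $a_i$.

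We also get $X^{(q)}w=Z^{(q)}v$. If $a_k\ne p-1$, this vector is a non-zero multiple of $[\pi,a+q,b,0]$. It is killed by $X^{(q)}$, because $X^{(q)}v=0$. Since $b\ge q$, we get $(a+q)_k=p-1$, so $a_k=p-2$. ∎

**Corollary 4.** *Suppose $f\ne0$, $\lambda_n=q$ is a power of $p$, and for $m\ge1$ we have $E_{js}^{(m)}v=0$ unless $s=n$ and $m=q$. Then $E_{n-1,n}^{(q)}v\ne0$. Moreover, either $\lambda=(\pi,b,q)$ with $(\pi,b+q)$ James, or $\lambda=(\pi,a,b,q)$ with $(\pi,a+q,b+q)$ James.*

*Proof.* Some generator does not kill $v$, which gives the first assertion. For $n=2$ the first alternative is trivially true. For $n\ge3$, apply Lemma 3 with $\delta=1$. If $a_k=p-1$, we get the first alternative. If $a_k=p-2$, we get the second, using (D). ∎

**Proposition 5.** *If $\lambda$ is reduced, then $h(\lambda)\le1$. If $h(\lambda)=1$, then $\lambda$ belongs to one of F1–F6.*

*Proof.* Let $r<n$ be least with $\sigma_r\ne0$. The cocycles with $f_{r,r+1}=0$ form a complement $\mathcal C_0$ to the span of the standard cocycle. So $h(\lambda)=\dim\mathcal C_0$. Let $0\ne f\in\mathcal C_0$.

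For $i<r$, equation (L1) shows that $f_{is}$ does not depend on $s$. Then (L2) for $i<r<n$ gives $\sigma_rf_{ir}=0$. Thus $f_{is}=0$ whenever $i<r$.

**Case 1: $r=n-1$.** All $f_{st}$ vanish. By Lemma 2 with $(i,t)=(n-1,n)$, we have $E_{js}^{(m)}v=0$ for $m\ge1$ unless $s=n$ and $m=\lambda_n$. Some generator does not kill $v$, so $\lambda_n$ is a power $q>1$ of $p$. By Corollary 4, $\lambda$ lies in F2 or F3, and the linear map $f\mapsto E_{n-1,n}^{(q)}v$ is injective on $\mathcal C_0$. So $h(\lambda)\le1$.

From now on let $r\le n-2$. Shift the numbering of the rows so that $r=1$. Earlier rows have indices at most $0$, and $n\ge3$ still denotes the last index. Write $\lambda=(\pi,a,b,c,\dots)$ with $a=\lambda_1$.

Since $f_{12}=0$, equation (L3) gives $f_{st}=0$ for $s\ge3$. If $f_{23}=0$, then all $f_{st}$ vanish by (L2), and Lemma 2 with $(i,t)=(1,2)$ gives $f=0$. So $f\mapsto f_{23}$ is injective on $\mathcal C_0$, and $h(\lambda)\le1$.

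Scale so that $f_{23}=1$. Then $f_{13}=\sigma_1\ne0$ by (L2). We obtain four facts.

1. $a\equiv-2$. This is (L1), since $f_{12}\ne f_{13}$.
2. If $c\ge2$, then $p\mid b$. This is (L3) for the pairs $(1,3)$ and $(2,3)$.
3. If $n\ge4$, then $b+c\equiv-1$. Indeed, (L2) gives $f_{24}=-c$, while (L3) for $(1,3)$ and $(2,4)$ gives $f_{24}=b+1$.
4. $\sigma_s=0$ for $4\le s<n$. This is (L3) for $(2,3)$ and $(s,n)$.

**Case 2: $p\nmid b$.** Then $c=1$ by fact 2. The restriction of $f$ to $(\pi,a,b)$ has all $f_{st}=0$. It is therefore zero, by Lemma 2 and $p\nmid b$. So Corollary 4, with $q=1$, applies to the restriction of $f$ to $(\pi,a,b,1)$. Since $a\not\equiv-1$, it shows that $(\pi,a+1,b+1)$ is James.

If $n=3$, then $\lambda$ lies in F3. If $n\ge4$, then $b\equiv-2$ by fact 3, so $p$ is odd. As $\lambda_4=1$, we have $\sigma_4\ne0$, and fact 4 gives $n=4$. Thus $\lambda$ lies in F6.

**Case 3: $p\mid b$.** Now $\sigma_1=-1$ and $\sigma_2=1$. By facts 3 and 4, $\sigma_s=0$ for all other $s<n$. Subtract the standard cocycle from $f$. The new cocycle has $f_{12}=1$ and $f_{13}=f_{23}=0$, and still has $f_{st}=0$ for $s\notin\{1,2\}$. By (L2) with middle index $3$, the only non-zero $f_{st}$ is $f_{12}$.

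Lemma 2 with $(i,t)=(1,3)$ now gives
$$E_{js}^{(m)}v=0\text{ for positive multiples }m\text{ of }p,\text{ unless }s=n=3\text{ and }m=c.\tag{6}$$
Put $w=E_{12}v=[\pi,a+1,b-1,c,\dots]$. We have $E_{12}w=0$, since $a\equiv-2$. For every generator $G$, the commutation rules give $Gw=E_{12}Gv$, because all the $E_{j,j+2}$ kill $v$.

Hence every generator kills $w$, with one possible exception. The exception is $E_{23}^{(q)}$, in the situation
$$n=3,\qquad c=q=p^k>1,\qquad E_{23}^{(q)}v\ne0.$$
Outside this situation $w$ is fixed by $U$, and $\lambda$ lies in F1.

In the exceptional situation, $w$ is still killed by all $E_{12}^{(p^i)}$, and by the $E_{23}^{(p^i)}$ with $i<k$. This gives $a+1\succ b-1$ and $q\mid b$. By (6) and the vanishing of the $f_{st}$ other than $f_{12}$, Lemma 3 applies with $\delta=p$. Recall that $a_0=p-2$.

* If $a_k=p-1$, then $a+1\succ b+q$. By (D), $\lambda$ lies in F4.
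* If $a_k=p-2$, then $a+1\succ b-1$ forces $b-1<q$. So $b=q$ and $a+q+1\succ2q$. By (D), applied twice, $\lambda$ lies in F5. ∎

## 5. Reduced partitions: the cocycles

Let $\lambda$ be reduced and belong to one of F1–F6. We construct a non-zero cocycle that has $f_{rs}=0$ for some $r<s$ with $\sigma_r\ne0$. Such a cocycle is not a multiple of the standard one. With Propositions 1 and 5, this proves Theorem (b).

As before, number the rows so that $a$ is in row $1$. We write $u_{ij}$ for the entries of a matrix $u\in U$.

**F1 and F2.** Take, respectively,
$$f(u)=u_{12}\,[\pi,a+1,b-1,\rho],\qquad f(u)=u_{n-1,n}^{\,q}\,[\pi,b+q,0].$$
Each is an additive character of $U$ times a fixed vector, so each is a cocycle. The first has $f_{13}=0$ and $\sigma_1=-1$. The second has all $f_{rs}=0$.

For F3–F6, let $a'$ be the entry following $\pi$ in the last column of the table. The cocycles below involve only vectors $[\pi,\mu]$ in which every entry of $\mu$ is at most $a'$. Since $(\pi,a')$ is James, these vectors are fixed by all $U_{rs}$ with $r\le0$. By inflation, we may assume that $\pi$ is empty.

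For F3–F5, put $q=p^k$ and $(x,y,z)=(u_{12},u_{23},u_{13})$. Then $u=u_{13}(z)u_{23}(y)u_{12}(x)$, and the group law is
$$(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+xy').$$
All the actions below are read off from (2) and Lucas's theorem.

**F3.** Among the digits $a_i$ with $p^i\le b+q$, we have $a_k=p-2$, and all the others are $p-1$. Put $A=[a,b+q,0]$ and $C=-[a+q,b,0]$. Then $uA=A+x^qC$ and $uC=C$. By the group law,
$$f(u)=y^qA+z^qC$$
is a cocycle. If $q>1$, all $f_{rs}$ vanish. If $q=1$, then $f_{12}=0$ and $\sigma_1=-1$.

**F4 and F5.** Write $\lambda=(a,b,q)$ in both cases. Among the digits $a_i$ with $p^i\le b+q$, we have $a_0=p-2$, and all others except possibly $a_k$ are $p-1$. Let $\theta$ and $\beta$ be the images in $K$ of the integers $a_k+1$ and $b/q$. In F4 we have $\theta=0$. In F5 we have $\theta=-1$ and $\beta=1$. Put
$$w=[a+1,b-1,q],\qquad A=-[a,b+q,0],\qquad A'=[a+1,b+q-1,0],$$
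$$C=-\theta\,[a+q,b,0],\qquad C'=\theta\,[a+q+1,b-1,0].$$
Then
$$uA=A+xA'+x^qC+x^{q+1}C',\qquad uA'=A'+x^qC',\qquad uC=C+xC',\qquad uC'=C'.$$
Since $\beta C'=C'$, we also have
$$uw=w+\beta(y^qA'+z^qC').$$
Let $g_1(u)=x\cdot uw$ and $g_2(u)=y^qA+z^qC$. These formulas give
$$g_1(u)+ug_1(u')-g_1(uu')=-x\,u(u'w-w)=-\beta x\,u(y'^qA'+z'^qC'),$$
$$g_2(u)+ug_2(u')-g_2(uu')=x\,u(y'^qA'+z'^qC').$$
So $f=g_1+\beta g_2$ satisfies the cocycle identity. Its values at $u_{12}(t)$, $u_{23}(t)$ and $u_{13}(t)$ are $tw$, $\beta t^qA$ and $\beta t^qC$, which have the required weights. It has $f_{12}=1$ and $f_{13}=0$, and $\sigma_1=-1$.

**F6.** Here $a\equiv b\equiv-2$ and $a+1\succ b+1$. Let $W\subset\Lambda^2K^4$ be the $U$-submodule spanned by the $e_i\wedge e_j$ with $i<j$ and $(i,j)\ne(3,4)$. Define $\phi:W\to D$ by
$$\begin{aligned}
e_2\wedge e_4&\mapsto[a,b+1,0,1],& e_1\wedge e_4&\mapsto-[a+1,b,0,1],\\
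e_2\wedge e_3&\mapsto[a,b+1,1,0],& e_1\wedge e_3&\mapsto-[a+1,b,1,0],\\
e_1\wedge e_2&\mapsto[a+1,b+1,0,0].
\end{aligned}$$
The only non-zero actions of generators on this basis of $W$ are
$$E_{12}:e_2\wedge e_j\mapsto e_1\wedge e_j\quad(j=3,4),\qquad E_{23}:e_1\wedge e_3\mapsto e_1\wedge e_2,$$
$$E_{34}:e_i\wedge e_4\mapsto e_i\wedge e_3\quad(i=1,2).$$
By (2), the generators act in exactly the same way on the five images. So $\phi$ is $U$-linear, and
$$f(u)=\phi(ue_3\wedge ue_4-e_3\wedge e_4)$$
is a cocycle for $\lambda$. It has $f_{23}=1$ and $f_{12}=0$, and $\sigma_1=-1$.

This completes the proof of Theorem (b). ∎

## 6. The symmetric group

Part (c) is known (see [KN] and [DG, Appendix I]). We include a proof for completeness. Take $N\ge d$ and $G=GL_N(K)$, and put $\nabla(\lambda)=\operatorname{ind}_{B^-}^GK_\lambda$. We use three standard facts.

* $\operatorname{Ext}^1_{B^-}(S^dV,K_\lambda)\cong\operatorname{Ext}^1_G(S^dV,\nabla(\lambda))$. The latter may be computed in the category of polynomial modules of degree $d$ [Ja, II.4.7, A.10].
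* The modules $S^\mu V=\bigotimes_iS^{\mu_i}V$ are injective in that category, and $\dim\operatorname{Hom}_G(M,S^\mu V)$ is the dimension of the $\mu$-weight space of $M$ [D, 2.1(8)]. So every finite-dimensional object embeds in a finite direct sum of them.
* The Schur functor $\Phi$, which takes the $(1^d)$-weight space, is exact. It sends $\nabla(\lambda)$ to $\operatorname{Sp}(\lambda)$, and $S^\mu V$ to the permutation module on the cosets of the Young subgroup $\Sigma_\mu$ [G, Chapter 6], [D, §2.1].

Consider the natural map $\operatorname{Hom}_G(S^dV,M)\to H^0(\Sigma_d,\Phi M)$. For $M=S^\mu V$, both sides are one-dimensional. The comultiplication $S^dV\to S^\mu V$ sends $e_1\cdots e_d$ to the sum of the permutation basis, so the map is an isomorphism in this case. Both sides are left exact in $M$. Hence the map is an isomorphism for every finite-dimensional polynomial module $M$ of degree $d$.

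Choose an exact sequence $0\to\nabla(\lambda)\to I\to Q\to0$, with $I$ a finite direct sum of modules $S^\mu V$. The long exact sequences give
$$\begin{aligned}\operatorname{Ext}^1_G(S^dV,\nabla(\lambda))&\cong\operatorname{coker}\big(H^0(\Sigma_d,\Phi I)\to H^0(\Sigma_d,\Phi Q)\big)\\&\cong\ker\big(H^1(\Sigma_d,\operatorname{Sp}(\lambda))\to H^1(\Sigma_d,\Phi I)\big).\end{aligned}$$
By Shapiro's lemma, $H^1(\Sigma_d,\Phi I)$ is a direct sum of groups $\operatorname{Hom}(\Sigma_\mu,K)$. These vanish for odd $p$. This proves Theorem (c). ∎

## 7. Comparison with the formulation of Donkin and Geranios

This section is not needed for the proof. It checks that the theorem above is the one stated in [DG].

**James partitions.** The *segments* of [DG] are the sets of rows with a common value of $l_i$. Their *$p$-segments* arise by merging adjacent segments, once for each $s$ in the second set in (a). So (a) says that $h(\lambda)$ is the number of $p$-segments if $l_1=l_2$, and one less if $l_1>l_2$. This is their Corollary 7.13. The value $l_2$ is never cancelled in (a), so $1\le h(\lambda)\le n-1$ for $n\ge2$. This is their Theorem 12.29.

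**Other partitions.** Let $J=\{i<n:\lambda_i\not\succ\lambda_{i+1}\}$ and $r=\min J$. When $r\le n-2$, put $\tau=(\lambda_r,\lambda_{r+1},\lambda_{r+2})$. A pair $(a,b)$ is *pointed* if $b=\hat b+p^j$ with $0\le\hat b<p^{\nu(a+1)}<p^j$. Theorems 12.30 and 12.31 of [DG] say that $h(\lambda)=1$ in the following cases, and $h(\lambda)=0$ otherwise.

1. $J=\{r,r+1\}$ and $h(\tau)\ne0$.
2. $J=\{r\}$, $r\le n-2$, the pair $(\lambda_r,\lambda_{r+1})$ is not pointed, and $h(\tau)\ne0$. If $p=2$, also $l_{r+3}<l_{r+2}$.
3. $J=\{r\}$, the pair $(\lambda_r,\lambda_{r+1})$ is pointed, and $(\lambda_1,\dots,\lambda_{r-1},\lambda_r+p^{l_{r+1}})$ is James.
4. An explicit four-row pattern for odd $p$. This is the condition that $\lambda^*$ lies in F6, written out in digits.

These conditions are unchanged on passing to $\lambda^*$, so let $\lambda$ be reduced.

In condition 3, $\nu_r=0$. So $\lambda_{r+1}$ is a power $q>1$ of $p$, and no further row can follow it. This is F2.

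In conditions 1 and 2, $\tau=(a,b,c)$ is reduced and begins with a non-James pair. So it lies in F1, F3, F4 or F5. By (D), the earlier rows form an admissible prefix $\pi$. Later rows can occur only if $c\equiv-1$. Outside F1, this requires $p=2$ and $\tau$ in F3 with $q=1$. In that case, if $b$ is even then $\tau$ also lies in F1. If $b$ is odd, the last clause of condition 2 excludes later rows. Hence $\lambda$ lies in F1, F3, F4 or F5.

Conversely, a reduced member of these four families satisfies condition 2 if it lies in F3 with $q=1$ and $b\equiv-1$. Otherwise it satisfies condition 1.

Finally, the ten kinds of triple listed in [DG, Propositions 10.14 and 11.16] fall into our families as follows, after passing to $\tau^*$.

| Family | Cases in [DG] |
|---|---|
| F1 | 10.14(i), 11.16(i) |
| F2 | 11.16(iv) |
| F3 | 10.14(ii), (iv), (v), 11.16(v) |
| F4 | 10.14(iii), 11.16(ii) |
| F5 | 11.16(iii) |
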